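# Singular vectors of the deformed Virasoro algebra by adding one variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shiraishi, Kubo, Awata and Odake proved, using screening integrals, that the singular vectors in Fock modules of the deformed Virasoro algebra are Macdonald functions of rectangular shape. We give a short algebraic proof. One operator identity turns all the singular vector equations into a statement about adding one variable to a symmetric function. For a rectangle, this statement says that only the last row gets shorter. The same identity shows that there are no other singular vectors, and it extends the classification to a large set of non-generic parameters.

## 1. The theorem

Let $q,t$ be nonzero complex numbers and put $\rho=q/t$. Except in Section 5, $q$ and $t$ are *generic*, meaning algebraically independent over $\mathbb Q$. Let $\Lambda=\mathbb C[p_1,p_2,\dots]$ be the ring of symmetric functions. The operator that adds one variable $y$ is

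$$
\tau_y=\exp\Big(\sum_{n\ge1}y^n\frac{\partial}{\partial p_n}\Big)=\sum_{k\ge0}y^kH_k,
\qquad (\tau_yf)(x_1,x_2,\dots)=f(y,x_1,x_2,\dots).
$$

Identify the Fock space of momentum $\alpha$ in [SKAO, §4] with $\Lambda$ by setting

$$
a_{-n}=p_n,\qquad a_n=n\,\frac{1-q^n}{1-t^n}\,\frac{\partial}{\partial p_n}\qquad(n\ge1).
$$

Put $v=\rho^{1/2}q^{\alpha}$ and $u=v^{-2}$. We allow any $v\in\mathbb C^\times$. The deformed Virasoro current $T(z)=\sum_nT_nz^{-n}$ then acts by

$$
T(\rho^{1/2}z)=v\,\varphi(z)\,\tau_{q/z}\tau_{1/z}^{-1}
+v^{-1}\varphi(\rho z)^{-1}\,\tau_{t/(qz)}\tau_{t/z}^{-1},
\tag{1}
$$

where

$$
\varphi(z)=\exp\Big(\sum_{n\ge1}\frac{1-t^{-n}}{1+\rho^n}\,\frac{p_nz^n}{n}\Big).
$$

The module $\mathcal F_{r,s}$ of [SKAO] is the case $v=t^{r/2}q^{-s/2}$, so there $u=q^st^{-r}$.

Call $f\in\Lambda$ *singular* if $T_nf=0$ for all $n\ge1$. Since $T_n$ lowers degree by $n$, the singular vectors form a graded subspace. Write $P_\lambda=P_\lambda(q,t)$ for the Macdonald functions, and $(s^r)$ for the partition with $r$ parts equal to $s$.

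**Theorem 1.** *Let $q,t$ be generic.*

*(a) If $u=q^st^{-r}$ with $r,s\ge1$, then $P_{(s^r)}$ is singular, with $T_0$-eigenvalue $v(q^s+t^{-r})$.*

*(b) For every $u$, each singular vector of positive degree is a linear combination of the vectors given by (a).*

*In particular, up to a scalar, $\mathcal F_{r,s}$ has exactly one singular vector of positive degree, namely $P_{(s^r)}$.*

### Earlier proofs

The identification of the singular vector of $\mathcal F_{r,s}$ with $P_{(s^r)}$ is the main theorem of [SKAO]. That proof constructs screening currents and shows that their commutators with $T_n$ are total differences. It then integrates a product of the currents over a suitable cycle and identifies the result as an eigenvector of the Macdonald operator. To obtain (a) in this way, one must also justify the shifts of the cycle and show that the integral is nonzero.

The later treatments that I know also use screening operators. See [AKOS, FF] for $W_N$-algebras, and [JLMP] and [FOS, Appendix E] for constructions with theta function factors. Uniqueness is usually deduced from the Kac determinant, whose proof in [BP] uses the theorem of [SKAO].

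In the Jack limit the theorem is due to Mimachi and Yamada [MY]. In that limit Cai and Jing [CJ] gave an algebraic proof; see also [SSAFR]. They compute the action of $L_1$ and $L_2$ from the Laplace–Beltrami operator and Stanley's Pieri coefficients. They then use that $L_1,L_2$ generate all positive modes as a Lie algebra, and they quote Feigin and Fuchs for uniqueness. Their proof is the closest in spirit to ours, but it does not treat the deformed algebra. A related use of the Macdonald operator in loop equations appears in [Z, Appendix C].

### What is new

The proof below rests on the criterion in Lemma 1, which treats all positive modes at once. It uses no screening currents, integration cycles, Kac determinant, Pieri coefficients or norm formulas. It does not even use the relations among the $T_n$, and it needs no non-vanishing argument. Its only inputs are formula (1) and the basic properties of $P_\lambda$ listed in Section 2.

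Section 3 proves (a), and Section 4 proves (b). Section 5 replaces genericity by an explicit condition, an extension that I have not found in the literature. The appendix relates the result to the remaining formulas of [SKAO] and is not used in the proofs.

## 2. Macdonald functions

We use the following facts from [M, Chapter VI, §4].

**(M1)** We have $P_\lambda=m_\lambda+(\text{lexicographically lower monomial functions})$. The $P_\lambda$ are an orthogonal basis of $\Lambda$ for a nondegenerate symmetric bilinear form in which $a_n$ is adjoint to multiplication by $p_n$.

**(M2)** In $N$ variables, $P_\lambda$ vanishes if $\ell(\lambda)>N$. The remaining $P_\lambda$ form a basis of the symmetric polynomials. They are eigenvectors, with eigenvalues $\sum_{i=1}^Nq^{\lambda_i}t^{N-i}$, of

$$
D_N=\sum_{i=1}^NA_i\sigma_i,\qquad A_i=\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j},\qquad \sigma_i:x_i\mapsto qx_i .
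$$

**(M3)** In $N\ge\ell(\lambda)$ variables, $x_1\cdots x_N\,P_\lambda=P_{\lambda+(1^N)}$. (Both sides have the same eigenvalue and the same leading term.)

We write the Macdonald operator in its usual vertex form [AMOS]:

$$
\eta(z)=\sum_n\eta_nz^{-n}=\exp\Big(\sum_{n\ge1}(1-t^{-n})\frac{p_nz^n}{n}\Big)\tau_{q/z}\tau_{1/z}^{-1},
\qquad E=\eta_0 .
$$

Then

$$
EP_\lambda=\varepsilon_\lambda P_\lambda,\qquad
\varepsilon_\lambda=1+(t-1)\sum_{i\ge1}(q^{\lambda_i}-1)t^{-i}.
\tag{2}
$$

To check this, note that in $N$ variables $\eta(z)f$ is $\prod_i\frac{1-zx_i/t}{1-zx_i}$ times a polynomial in $1/z$. That polynomial equals $f$ at $z=\infty$ and $\sigma_if$ at $z=1/x_i$. Summing the residues of the rational form $\eta(z)f\,dz/z$ gives $Ef=t^{-N}\big(1+(t-1)D_N\big)f$. So (2) follows from (M2).

## 3. Rectangles are singular

**Lemma 1.** *A symmetric function $f$ is singular if and only if*

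$$
[E,H_k]\,f=(t-1)\,u\,(q^{-k}-1)\,H_kf\qquad\text{for all }k\ge1.
\tag{3}
$$

*In that case $T_0f=v(E+u)f$.*

*Proof.* As in [SKAO], multiply (1) by $v^{-1}\varphi(\rho z)$. The result is

$$
U(z)=\sum_nU_nz^{-n}:=\eta(z)+u\,\tau_{t/(qz)}\tau_{t/z}^{-1}.
$$

Now $f$ is singular exactly when $T(z)f\in\Lambda[[z]]$, and $\varphi(\rho z)$ is a unit of $\Lambda[[z]]$ with constant term $1$. So $f$ is singular exactly when $U_nf=0$ for all $n\ge1$. In that case $T_0f=vU_0f=v(E+u)f$.

Next conjugate $\eta(z)$ by $\tau_y$, a standard step in plethystic calculus (compare [GHT]). This replaces $p_n$ by $p_n-y^n$ in the exponential, so

$$
\tau_y^{-1}\eta(z)\tau_y=\frac{1-yz}{1-yz/t}\,\eta(z)
=\Big(1+(1-t)\sum_{n\ge1}(yz/t)^n\Big)\eta(z).
$$

Taking the constant term in $z$ gives

$$
\tau_y^{-1}E\tau_y-E=(1-t)\sum_{n\ge1}(y/t)^n\eta_n .
$$

On the other hand, the definition of $U(z)$ gives

$$
\sum_{n\ge1}(y/t)^nU_n=\sum_{n\ge1}(y/t)^n\eta_n+u\,(\tau_{y/q}\tau_y^{-1}-1).
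$$

Multiplying on the left by $(1-t)\tau_y$, we obtain

$$
\boxed{\;(1-t)\,\tau_y\sum_{n\ge1}(y/t)^nU_n=[E,\tau_y]-(t-1)\,u\,(\tau_{y/q}-\tau_y).\;}
$$

Applied to $f$, both sides are polynomials in $y$. Since $\tau_y$ is invertible on $\Lambda[y]$, the left side kills $f$ exactly when $f$ is singular. Taking coefficients of $y^k$ shows that the right side kills $f$ exactly when (3) holds. ∎

The next lemma is a special case of Macdonald's branching rule. We prove it directly from (M1)–(M3).

**Lemma 2.** *The function $H_kP_{(s^r)}$ is a multiple of $P_{(s^{r-1},\,s-k)}$ if $k\le s$, and is zero if $k>s$.*

*Proof.* Say that $P_\mu$ *occurs* in $f$ if its coefficient in the Macdonald expansion of $f$ is nonzero. The operator $H_k$ is a polynomial in $a_1,a_2,\dots$, so it is adjoint to multiplication by some $g_k\in\Lambda$. By orthogonality,

$$
P_\mu\text{ occurs in }H_kP_\lambda\iff P_\lambda\text{ occurs in }g_kP_\mu .
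\tag{4}
$$

Suppose that $P_\mu$ occurs in $H_kP_{(s^r)}$. Then $P_{(s^r)}$ occurs in $g_kP_\mu$. Restricting to $r$ variables shows that $\ell(\mu)\le r$. Write $\mu=\nu+(m^r)$, where $m=\mu_r$ and $\ell(\nu)\le r-1$, and put $a=s-m$. Dividing by $(x_1\cdots x_r)^m$ and using (M3), we see that $a\ge0$ and that $P_{(a^r)}$ occurs in $g_kP_\nu$.

By (4), $P_\nu$ occurs in $H_kP_{(a^r)}$. Since $\ell(\nu)\le r-1$, this can be read off in $r-1$ variables. There (M3) gives

$$
\tau_yP_{(a^r)}=(y\,x_1\cdots x_{r-1})^a=y^aP_{(a^{r-1})}.
$$

Hence $k=a\le s$ and $\nu=(a^{r-1})$, so $\mu=(s^{r-1},s-k)$. ∎

**Proof of Theorem 1(a).** Let $f=P_{(s^r)}$ and $u=q^st^{-r}$. For $k>s$, both sides of (3) vanish. For $1\le k\le s$, Lemma 2 and (2) give

$$
[E,H_k]f=\big(\varepsilon_{(s^{r-1},\,s-k)}-\varepsilon_{(s^r)}\big)H_kf
=(t-1)(q^{s-k}-q^s)\,t^{-r}H_kf .
$$

This is (3), so $f$ is singular. Its $T_0$-eigenvalue is $v(\varepsilon_{(s^r)}+u)=v(q^s+t^{-r})$. ∎

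## 4. There are no other singular vectors

Here "lower" refers to lexicographic order on partitions of a fixed size.

**Lemma 3.** *If $f=m_\lambda+(\text{lower terms})$ is singular and $\lambda\ne\varnothing$, then $\lambda$ is a rectangle $(s^r)$ and $u=q^st^{-r}$.*

*Proof.* By (M1) and (2),

$$
Em_\nu=\varepsilon_\nu m_\nu+(\text{lower terms}).
\tag{5}
$$

For $k\ge1$, the operator $H_k$ deletes one part $k$ from the index of $m_\nu$, and gives zero if there is no such part. Deleting a common part from two partitions preserves their lexicographic order.

Let $r=\ell(\lambda)$ and $s=\lambda_r$. For $1\le j\le r$, let $\mu$ be $\lambda$ with its $j$-th part deleted. The coefficient of $m_\mu$ in (3), with $k=\lambda_j$, gives

$$
\varepsilon_\mu-\varepsilon_\lambda=(t-1)\,u\,(q^{-\lambda_j}-1).
$$

By (2), this says

$$
\sum_{i=j}^r(q^{\lambda_{i+1}}-q^{\lambda_i})\,t^{-i}=u\,(q^{-\lambda_j}-1).
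$$

The last equation holds trivially for $j=r+1$ as well. Subtracting consecutive equations gives

$$
u=q^{\lambda_j+\lambda_{j+1}}\,t^{-j}\qquad\text{whenever }\lambda_j>\lambda_{j+1}.
$$

Taking $j=r$ gives $u=q^st^{-r}$. If also $\lambda_j>\lambda_{j+1}$ for some $j<r$, then $q^{\lambda_j+\lambda_{j+1}-s}\,t^{r-j}=1$ with both exponents positive, which is impossible. So $\lambda=(s^r)$. ∎

**Proof of Theorem 1(b).** Let $f$ be a nonzero homogeneous singular vector of positive degree. By Lemma 3, its leading term is $c\,m_{(s^r)}$ with $u=q^st^{-r}$. By (a), $f-cP_{(s^r)}$ is singular, and it is either zero or has a lower leading term. Induction proves (b). The last assertion of the theorem follows because $q^st^{-r}$ determines $(r,s)$ for generic $q,t$. ∎

## 5. Non-generic parameters

**Theorem 2.** *Let $q,t\in\mathbb C^\times$ satisfy $\rho^n\ne-1$ for all $n\ge1$, so that (1) is defined. Assume that*

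$$
q^at^b\ne1\qquad\text{for all integers }a,b\ge0\text{ with }(a,b)\ne(0,0).
\tag{6}
$$

*Then every $P_{(s^r)}$ is regular at $(q,t)$, and statements (a) and (b) of Theorem 1 hold.*

Condition (6) holds whenever $|q|,|t|<1$. It allows $t=q^\beta$ with $\beta$ a positive rational number, in which case one Fock module can contain infinitely many of the singular vectors $P_{(s^r)}$.

*Proof.* The proof of Lemma 1 needs only $t\ne1$. The matrix entries of $E$ in the monomial basis lie in $\mathbb Q[q,t^{-1}]$, so (5) holds for all parameter values. The proof of Lemma 3 therefore goes through under (6).

Fix $r,s\ge1$ and put $u=q^st^{-r}$. In degree $rs$, the equations (3) form a finite linear system $Mf=0$. In the monomial basis, $M$ has entries in $\mathbb Q[q^{\pm1},t^{\pm1}]$.

At a point satisfying (6), Lemma 3 shows that a nonzero solution has leading monomial $m_{(a^b)}$ with $ab=rs$ and $q^{a-s}t^{r-b}=1$. Since $ab=rs$, the integers $a-s$ and $r-b$ have the same sign. So (6) forces $(a^b)=(s^r)$.

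Thus the columns of $M$ other than the one indexed by $(s^r)$ are linearly independent at this point. The generic solution $P_{(s^r)}$ has coefficient $1$ at $m_{(s^r)}$, so Cramer's rule shows that its other coefficients are regular there. Equations (2) and (3) for $P_{(s^r)}$ now specialize, which proves (a). The proof of (b) is unchanged. ∎

## Appendix. The remaining formulas of [SKAO]

The two computations below are known and were not used above. They are included so that neither the name "deformed Virasoro" nor the comparison with the screening integrals rests on a lemma of [SKAO].

**The relations** (compare [BP, Theorem 2.3]). Call the two terms of (1) $V_+(z)$ and $V_-(z)$. Their normally ordered product satisfies ${:}V_+(\rho z)V_-(z){:}=1$. Put $x=w/z$, $\delta(x)=\sum_{n\in\mathbb Z}x^n$, and

$$
F(x)=\exp\sum_{n\ge1}\frac{(1-q^n)(1-t^{-n})}{1+\rho^n}\frac{x^n}{n},
\qquad c=\frac{(1-q)(1-t^{-1})}{1-\rho}.
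$$

Normal ordering $V_\pm(z)V_\pm(w)$ produces the factor $F(x)^{-1}$. Normal ordering $V_\pm(z)V_\mp(w)$ produces $F(\rho^{\pm1}x)$. The rational function

$$
F(x)F(\rho x)=\frac{(1-qx)(1-x/t)}{(1-x)(1-\rho x)}
$$

is invariant under $x\mapsto1/(\rho x)$. Its expansions at $0$ and $\infty$ differ by $c\,(\delta(x)-\delta(\rho x))$. The $\delta(x)$ contributions of the two mixed products cancel, leaving the defining relation

$$
F(x)T(z)T(w)-F(1/x)T(w)T(z)=-c\,\big(\delta(\rho x)-\delta(x/\rho)\big).
$$

**The screening integrals** (compare [AKOS, Appendices A and B]). Theorem 1(b) applies to every singular vector, however it is constructed. Conversely, Theorem 1(a) shows that the screening integrals are singular, without any commutator of $T_n$ with a screening current.

After normal ordering, the integral of $r$ currents $S_+$ is $I(\Pi)$, where

$$
I(g)=\int C(w)\,\Delta(w)\,g(w)\prod_{i=1}^r\frac{dw_i}{w_i^{s+1}},
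\qquad
\Delta(w)=\prod_{i\ne j}\frac{(w_i/w_j;q)_\infty}{(tw_i/w_j;q)_\infty},
$$

and, by the Cauchy identity [M, VI (4.13)],

$$
\Pi=\exp\sum_{n\ge1}\frac{1-t^n}{1-q^n}\frac{p_n\,p_n(w)}{n}
=\sum_\mu\frac{P_\mu\,P_\mu(w)}{\langle P_\mu,P_\mu\rangle}.
$$

The factor $C$ is invariant under each shift $\sigma_i:w_i\mapsto qw_i$. As in [SKAO], the integration is taken to be invariant under these shifts.

Put $\bar A_i(w)=A_i(1/w)$. Then $\Delta A_i=\sigma_i(\Delta\bar A_i)$ and $\sum_i\bar A_i=1+t+\dots+t^{r-1}$. Hence

$$
I(D_rg)=q^s(1+t+\dots+t^{r-1})\,I(g).
$$

By (M2), $I(P_\mu)=0$ unless $\mu=(s^r)$. So $I(\Pi)$ is a multiple of $P_{(s^r)}$, and it is singular by Theorem 1(a).

For the currents $S_-$, exchange $q\leftrightarrow t$ and $r\leftrightarrow s$ in $I$. The kernel is then $\sum_\mu(-1)^{|\mu|}P_\mu\,P_{\mu'}(w;t,q)$, by the dual Cauchy identity [M, VI (5.4)], and the same conclusion follows.
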